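\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\K{{\mathbb K}}
\def\D{{\mathcal D}}
\def\Dy{\mathit{Dyck}}
\def\ot{\otimes}
\newcommand{\tl}[1]{\mathbin{*_{\geq #1}}}
\newcommand{\ov}[1]{\mathbin{/_{\!#1}}}
\newcommand{\un}[1]{\mathbin{\backslash_{#1}}}

\begin{document}

\title{A short proof of the freeness of the algebra of $m$-Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of L\'opez, Pr\'eville-Ratelle and Ronco that the $m$-Dyck paths span the free $\Dy^m$ algebra on one generator. The products are described by restricting a path to subsets of its colors, which reduces the defining relations to one inequality. Freeness then follows from a single rewriting rule and a comparison of leading terms, with no enumeration and no use of the $m$-Tamari order. As additional results, we obtain short proofs of the description of the products by intervals, of the preservation of free objects when products are merged, and of the formula for the coproduct.
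\end{abstract}

\maketitle

\section*{Introduction}

For $m\geq 1$, the $m$-Dyck paths of a given size are the elements of the $m$-Tamari lattice, which arose in the study of diagonal coinvariant spaces (see \cite{BerPre}, \cite{BouFusPre}). For $m=1$ they are in bijection with planar binary trees. These trees span the free dendriform algebra on one generator, whose two products are sums over intervals of the Tamari lattice (see \cite{Lod}, \cite{LodRon}, \cite{LodRon1}).

In \cite{LPR}, D. L\'opez N., L.-F. Pr\'eville-Ratelle and M. Ronco extended this picture to every $m$. They defined products $*_0,\dots,*_m$ on the space $\D_m$ spanned by the $m$-Dyck paths, together with a non-symmetric operad $\Dy^m$. Their main theorem says that {\it $\D_m$ is a $\Dy^m$ algebra, and is free on the path of size one}. Their proof has four parts. The relations are checked by means of three bijections between sets of weak compositions. The free algebra is constructed on colored binary trees. It is shown to map onto $\D_m$ by descending induction in the $m$-Tamari lattice. Finally, the dimensions are compared through generating series. The later account \cite{LPR2} also constructs the free algebra on trees and computes its generating series.

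The goal of the present work is a simpler proof of this theorem. It rests on two observations.

The first one is that $P*_iQ$ is the sum of all paths which restrict to $P$ on their first colors, restrict to $Q$ on the remaining ones, and on which a certain statistic $\tau$ equals $i$. Every product of three paths is then a sum over a subset of one and the same set. No bijection is needed, and all the relations come from one inequality for $\tau$.

The second one is that the operations $\tl{i}\,:=*_i+\dots+*_m$ satisfy
$$(x\tl{i}y)\tl{j}z=x\tl{i}(y\tl{j}z)+x\tl{j}(y\tl{0}z-y\tl{j}z),\qquad i\leq j.$$
This rule always shortens the left factor, so the free algebra is spanned by monomials $M_P$, one for each path $P$. Evaluated in $\D_m$, the monomial $M_P$ is $P$ plus lexicographically larger paths. A spanning family is thus sent to a basis, which proves the theorem.

Let us indicate what comes from earlier work. The coloring, the products, the operations $\ov{i}$ and the shape of the monomials $M_P$ are those of \cite{LPR}, and our use of leading terms is a variant of the triangularity in their surjectivity argument. A presentation of $\Dy^m$ by the initial sums $*_0+\dots+*_i$ is recorded in \cite[Section 1.1]{LPR2}, and S. Giraudo used partial sums to simplify the polydendriform relations in \cite{Gir}. Confronting a spanning family with a concrete model is the scheme that J.-C. Novelli followed in \cite{Nov} for a different operad. Products defined by restrictions go back to the shuffle product; see \cite{PilPon} for a general framework. The numbers which define $\tau$ are akin to the tree-inversions of C. Ceballos and V. Pons \cite{CebPon}. None of the results of these works is used in our proofs.
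\medskip

{\it Contents}

Section 1 recalls paths and their coloring, and Section 2 introduces restrictions and the statistic $\tau$. The relations are proved in Section 3. Section 4, which is not needed afterwards, identifies the products with intervals.

The main result is Theorem \ref{thm:free}. We end Section 5 by showing that the same proof gives the freeness of the algebras obtained by merging products, with explicit generators. The last section treats the coproduct.

\section*{Preliminaries}

We work over an arbitrary field $\K$, and $m\geq 1$ is fixed. For sets of integers, $A<B$ means that each element of $A$ is smaller than each element of $B$. A {\it factor} of a word is a block of consecutive letters.

\section{$m$-Dyck paths as words}

We write $u$ for an up step $(m,m)$ and $d$ for a down step $(1,-1)$. The {\it height} of a word is $m$ times its number of $u$'s, minus its number of $d$'s.

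\begin{definition}
An {\it $m$-Dyck path}, or simply a {\it path}, is a word of height $0$ with no prefix of negative height. Its {\it size} is its number of up steps. It is {\it prime} if it is not the concatenation of two smaller paths.
\end{definition}

Paths are non-empty unless we say otherwise, and the empty path is denoted $\bullet$. The only path of size one is $\rho:=ud^m$. Cutting a path at its returns to height $0$ gives its unique factorization into primes. Cutting it at its first descents to the heights $m-1,\dots,0$ gives its unique expression
\begin{equation}\label{eq:dec}
P=u\,P_m\,d\,P_{m-1}\,d\cdots P_1\,d\,P_0,
\end{equation}
where $P_m,\dots,P_0$ are paths, possibly empty.

\begin{definition}
Read a path from left to right, keeping a stack of tokens. The $k$-th up step has {\it color} $k$, and puts $m$ tokens of color $k$ on the stack. A down step removes the top token and takes its color.
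\end{definition}

\begin{remark}\label{rem:stack}
The following facts are read off from the stack.
\begin{enumerate}
\item A factor which is itself a path removes exactly the tokens that it adds. So inserting, deleting or moving such a factor does not change the up step from which any down step takes its color.
\item No step of color smaller than $b$ lies between the up step of color $b$ and a down step of color $b$, because the tokens of smaller colors are covered during that time.
\item The first and last steps of a prime path have the same color.
\end{enumerate}
By (1), the displayed steps of \eqref{eq:dec} have color $1$, and each $P_j$ carries its own coloring, shifted. This recursion is the definition of the standard coloring in \cite{LPR}.
\end{remark}

\section{Operations on Dyck paths}

\begin{definition}
For a set $A$ of colors of a path $Z$, the {\it restriction} $Z|_A$ is the subword formed by the steps whose colors belong to $A$.
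\end{definition}

Erasing the other tokens from the history of the stack shows that $Z|_A$ is a path, and that its coloring is the one inherited from $Z$, up to increasing renumbering. We leave such renumberings implicit. In particular, $(Z|_A)|_{A'}=Z|_{A'}$ for $A'\subseteq A$.

\begin{definition}
Let $A<B$ be non-empty sets of colors of $Z$. We denote by $\tau_Z(A,B)$ the largest number of steps of a single color of $A$ which come after the up step of color $\max B$.
\end{definition}

This number lies between $0$ and $m$, and depends only on $Z|_{A\cup B}$.

\begin{lemma}\label{lem:tau}
If $A<B<C$, then $\tau_Z(A,B)\geq\tau_Z(A,C)$, with equality whenever $\tau_Z(B,C)>0$.
\end{lemma}

\begin{proof}
The up step of color $\max B$ precedes that of color $\max C$, whence the inequality. If $\tau_Z(B,C)>0$, some down step of a color $b\in B$ follows both of them, while the up step of color $b$ comes no later than either. By Remark \ref{rem:stack}(2), no step with color in $A$ separates them.
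\end{proof}

\begin{notation}\label{not:c}
Write $P=\widehat P\,d^{L(P)}$, where the word $\widehat P$ ends with $u$. For $0\leq i\leq m$, let $c_i(P)$ be the least $c\geq 0$ such that some color occurs $i$ times among the last $c$ steps of $P$. The last up step is followed by $m$ down steps of its own color, so
$$0=c_0(P)<c_1(P)<\dots<c_m(P)\leq L(P).$$
We put $c_{m+1}(P):=L(P)+1$. For $0\leq i\leq m$, let $P\ov{i}Q$ be the path obtained by inserting $Q$ just before the last $c_i(P)$ steps of $P$.
\end{notation}

\section{Products on $m$-Dyck paths}

Let $\D_m$ be the vector space spanned by all paths, graded by size. We recall the products of \cite{LPR}.

\begin{definition}\label{def:prod}
Let $P$ and $Q=Q_1\cdots Q_r$ be paths, with each $Q_k$ prime. For a sequence $\lambda=(\lambda_0,\dots,\lambda_r)$ of non-negative integers of sum $L(P)$, put
$$P*_\lambda Q:=\widehat P\,d^{\lambda_0}\,Q_1\,d^{\lambda_1}\cdots Q_r\,d^{\lambda_r}.$$
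For $0\leq i\leq m$, the product $P*_iQ$ is the sum of the $P*_\lambda Q$ such that the largest multiplicity of a color among the last $\lambda_r$ steps of $P$ is $i$, that is, such that $c_i(P)\leq\lambda_r<c_{i+1}(P)$.
\end{definition}

\begin{example}
Let $m=2$ and $P=u_1d_1u_2d_2d_2d_1$, where the indices are the colors. Then $c_1(P)=1$ and $c_2(P)=3$, so
$$P*_0\rho=P\rho,\qquad P*_1\rho=ududd\,\rho\,d+udud\,\rho\,dd,\qquad P*_2\rho=udu\,\rho\,ddd.$$
\end{example}

\begin{lemma}\label{lem:res}
Let $P$ and $Q$ have sizes $p$ and $q$, and let $A=\{1,\dots,p\}$ and $B=\{p+1,\dots,p+q\}$. Then $P*_iQ$ is the sum of the paths $Z$ of size $p+q$ such that
$$Z|_A=P,\qquad Z|_B=Q,\qquad \tau_Z(A,B)=i.$$
\end{lemma}

\begin{proof}
The paths $P*_\lambda Q$ are distinct, and they restrict to $P$ and $Q$ by Remark \ref{rem:stack}(1). The steps of $P$ which follow the last up step of $P*_\lambda Q$ are its last $\lambda_r$ ones, so the condition on $\tau$ is the condition of Definition \ref{def:prod}.

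Conversely, if $Z|_A=P$ and $Z|_B=Q$, then $Z$ is $\widehat P$ followed by a shuffle of $d^{L(P)}$ with $Q$. By Remark \ref{rem:stack}(2) and (3), no step of $P$ falls inside a prime factor of $Q$. Hence $Z=P*_\lambda Q$ for some $\lambda$.
\end{proof}

\begin{theorem}\label{thm:rel}
For all $x,y,z\in\D_m$, we have
\begin{align}
(x*_iy)*_jz&=x*_i(y*_jz), &&0\leq i<j\leq m,\tag{$R_{ij}$}\\
\sum_{k\geq i}(x*_ky)*_iz&=\sum_{k\leq i}x*_i(y*_kz), &&0\leq i\leq m.\tag{$R_{ii}$}
\end{align}
\end{theorem}

\begin{proof}
We may assume that $x,y,z$ are paths. Consider the paths $Z$ whose colors split into intervals $A<B<C$ on which $Z$ restricts to $x$, $y$ and $z$. For such a $Z$, put
\begin{align*}
\alpha&=\tau_Z(A,B), & \beta&=\tau_Z(A,B\cup C)=\tau_Z(A,C),\\
\gamma&=\tau_Z(B,C), & \delta&=\tau_Z(A\cup B,C)=\max(\beta,\gamma).
\end{align*}
By Lemma \ref{lem:res}, for all $i$ and $j$, the element $(x*_iy)*_jz$ is the sum of the $Z$ with $(\alpha,\delta)=(i,j)$, and $x*_i(y*_jz)$ is the sum of the $Z$ with $(\beta,\gamma)=(i,j)$. By Lemma \ref{lem:tau}, every $Z$ satisfies either
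$$\alpha=\beta<\gamma=\delta\qquad\text{or}\qquad\alpha\geq\delta=\beta\geq\gamma.$$
So both sides of $(R_{ij})$ are the sum of the $Z$ of the first kind with $(\beta,\gamma)=(i,j)$, and both sides of $(R_{ii})$ are the sum of the $Z$ of the second kind with $\beta=i$.
\end{proof}

\section{Intervals of the $m$-Tamari lattice}

The $m$-Tamari order $\leq$ is generated by the moves $X\,d\,E\,Y\to X\,E\,d\,Y$ between paths, where $E$ is a prime path (see \cite{BerPre}). In the notation of Definition \ref{def:prod}, and with $L=L(P)$, $c=c_i(P)$ and $C=c_{i+1}(P)-1$, we have $P\ov{i}Q=P*_{(L-c,0,\dots,0,c)}Q$. We put $P\un{i}Q:=P*_{(0,\dots,0,L-C,C)}Q$.

\begin{proposition}
The product $P*_iQ$ is the sum of the paths $Z$ such that $P\ov{i}Q\leq Z\leq P\un{i}Q$.
\end{proposition}

\begin{proof}
Transferring one unit from $\lambda_{k-1}$ to $\lambda_k$ performs a move on $P*_\lambda Q$. When $c\leq\lambda_r\leq C$, such transfers lead from $(L-c,0,\dots,0,c)$ to $\lambda$, and from $\lambda$ to $(0,\dots,0,L-C,C)$. So all terms of $P*_iQ$ lie in the interval.

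Conversely, a move preserves colors, by Remark \ref{rem:stack}(1). It either fixes $Z|_A$ or carries a down step of $Z|_A$ across the prime factors of $E|_A$, and likewise for $B$. It never carries a down step to the left of an up step. Hence $Z|_A$, $Z|_B$ and $\tau_Z(A,B)$ are weakly increasing functions of $Z$. They take the values $P$, $Q$ and $i$ at both ends of the interval, and therefore throughout it. We conclude by Lemma \ref{lem:res}.
\end{proof}

\section{Free $\Dy^m$ algebras}

\begin{definition}[\cite{LPR}]
A {\it $\Dy^m$ algebra} is a vector space with bilinear products $*_0,\dots,*_m$ satisfying the relations $(R_{ij})$ of Theorem \ref{thm:rel}, for all $0\leq i\leq j\leq m$.
\end{definition}

In such an algebra we put $\tl{i}\,:=*_i+\dots+*_m$, so that $*_i$ is the difference of $\tl{i}$ and $\tl{i+1}$, with $\tl{m+1}\,=0$.

\begin{lemma}\label{lem:rule}
In any $\Dy^m$ algebra, for $0\leq i\leq j\leq m$, we have
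\begin{equation}\label{eq:rule}
(x\tl{i}y)\tl{j}z=x\tl{i}(y\tl{j}z)+x\tl{j}(y\tl{0}z-y\tl{j}z).
\end{equation}
\end{lemma}

\begin{proof}
Add up the relations $(R_{ab})$ with $i\leq a\leq b$ and $b\geq j$. On the left, we get each $(x*_ay)*_bz$ with $a\geq i$ and $b\geq j$ once. On the right, we get each $x*_a(y*_bz)$ with $a\geq i$ and $b\geq j$ once, together with those for which $a\geq j$ and $b<j$.
\end{proof}

For a path $P$ written as in \eqref{eq:dec}, let $\mu(P)$ be the least $i$ such that $P_i\neq\bullet$, with $\mu(\rho):=m+1$.

\begin{lemma}\label{lem:fact}
Every path $Z\neq\rho$ can be written in exactly one way as $Z=P\ov{i}Q$ with $i<\mu(P)$, and then $i=\mu(Z)$.
\end{lemma}

\begin{proof}
If $i<\mu(P)$, the last $i$ steps of $P$ have color $1$, so $c_i(P)=i$. Thus $P\ov{i}Q$ is obtained by putting $Q$ in the place of the empty path $P_i$ in \eqref{eq:dec}. The statement follows from the uniqueness of \eqref{eq:dec}.
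\end{proof}

Order the paths of each size lexicographically, with $d$ before $u$. We say that a homogeneous element of $\D_m$ has {\it leading path} $P$ if it equals $P$ plus a linear combination of larger paths.

\begin{lemma}\label{lem:lead}
If $x$ and $y$ have leading paths $P$ and $Q$, then $x\tl{i}y$ has leading path $P\ov{i}Q$.
\end{lemma}

\begin{proof}
The product $P\tl{i}Q$ is the sum of the $P*_\lambda Q$ with $\lambda_r\geq c_i(P)$. Each term begins with $\widehat Pd^{\lambda_0}u$, and $P\ov{i}Q$ is the only one with $\lambda_0$ maximal. So it is the leading path of $P\tl{i}Q$.

It remains to see that $P'\ov{i}Q'$ is larger than $P\ov{i}Q$ when $P'=P$ and $Q'$ is larger than $Q$, and when $P'$ is larger than $P$. The first case is clear. In the second, $P'$ has a $u$ at the first position where $P$ and $P'$ differ, so $P$ has a $u$ further on. This position therefore lies within both $\widehat{P'}$ and $\widehat P$, which are prefixes of $P'\ov{i}Q'$ and $P\ov{i}Q$, respectively.
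\end{proof}

\begin{theorem}\label{thm:free}
The algebra $(\D_m,*_0,\dots,*_m)$ is the free $\Dy^m$ algebra on the generator $\rho$.
\end{theorem}

\begin{proof}
Let $F$ be the free $\Dy^m$ algebra on a generator $a$ of degree one. By Theorem \ref{thm:rel}, there is a homomorphism $\phi:F\to\D_m$ with $\phi(a)=\rho$. Using Lemma \ref{lem:fact}, define $M_Z\in F$ for each path $Z$ by
$$M_\rho:=a,\qquad M_{P\ov{i}Q}:=M_P\tl{i}M_Q\quad\text{for } i<\mu(P).$$
By Lemma \ref{lem:lead} and induction, $\phi(M_Z)$ has leading path $Z$. So the $\phi(M_Z)$ form a basis of $\D_m$, and $\phi$ is bijective as soon as the span $S$ of the $M_Z$ is all of $F$.

Assume that $S$ contains all elements of degree smaller than $n$. As $S$ contains the generator, it suffices to show that it contains every product $M_P\tl{j}w$ of degree $n$. We argue by induction on the size of $P$.
\begin{enumerate}
\item If $j<\mu(P)$, expand $w$ as a combination of elements $M_Q$. Each $M_P\tl{j}M_Q=M_{P\ov{j}Q}$ lies in $S$.
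\item If $j\geq\mu(P)$, then $M_P=M_{P'}\tl{i}M_{P''}$ with $i=\mu(P)\leq j$. By \eqref{eq:rule}, $M_P\tl{j}w$ is a sum of two products of the form $M_{P'}\tl{k}w'$. They lie in $S$, since $P'$ has smaller size than $P$.\qedhere
\end{enumerate}
\end{proof}

For a set $X$, let $\D_m(X)$ be spanned by the paths whose up steps are labeled by elements of $X$. The products carry the labels along, so all terms of $P*_iQ$ have the same sequence of labels. The proof above applies unchanged, with one generator for each labeling of $\rho$, and gives the following.

\begin{corollary}
The free $\Dy^m$ algebra on $X$ is $\D_m(X)$.
\end{corollary}

We now turn to the merging of products. Let $\underline r=(r_0,\dots,r_s)$ be a composition of $m+1$, put $i_k:=r_0+\dots+r_{k-1}$, and let $I:=\{i_0,\dots,i_s\}$, where $i_0=0$. For a $\Dy^m$ algebra $D$, let ${\mathbb F}_{\underline r}(D)$ be the space $D$ with the $s+1$ products $\sum_{i_k\leq j<i_{k+1}}*_j$, for $0\leq k\leq s$.

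\begin{remark}
The identity \eqref{eq:rule} is $(R_{ij})$ plus relations $(R_{ab})$ with $a+b>i+j$. So, by descending induction, the identities \eqref{eq:rule} are equivalent to the defining relations. Passing from $D$ to ${\mathbb F}_{\underline r}(D)$ amounts to keeping only the operations $\tl{i}$ with $i\in I$. Hence ${\mathbb F}_{\underline r}(D)$ is a $\Dy^s$ algebra, where $\Dy^0$ means associative.
\end{remark}

Call a path {\it $i$-decomposable} if it has the form $P\ov{i}Q$.

\begin{lemma}\label{lem:idec}
\begin{enumerate}
\item An $i$-decomposable path is equal to $P\ov{i}Q$ for exactly one pair $(P,Q)$ in which $P$ is not $i$-decomposable.
\item For $j<i$, the path $P\ov{i}Q$ is $j$-decomposable if and only if $P$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0(Z)$ be what follows the first prime factor of $Z$. For $i\geq1$, let $G_i(Z)$ be the factor lying strictly between the first of the last $c_i(Z)$ steps and the preceding step of the same color. It is a path, possibly empty, since the same token is on top of the stack at both of its ends and is not removed in between.

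We have $G_i(P\ov{i}Q)=G_i(P)\,Q$. Conversely, if $G_i(Z)$ ends with a path $Q$, then deleting $Q$ from $Z$ leaves a path $P$ with $Z=P\ov{i}Q$. So $Z$ is $i$-decomposable exactly when $G_i(Z)\neq\bullet$, and (1) holds with $Q=G_i(Z)$.

Point (2) holds for $j=0$ because $Q$ is inserted at a positive height. For $j\geq 1$, we have $G_j(Z)\neq\bullet$ exactly when the last $c_j(Z)+1$ steps of $Z$ begin with two different colors. Since $c_j(P)<c_i(P)$, these steps are the same for $P$ and for $P\ov{i}Q$.
\end{proof}

\begin{theorem}
The $\Dy^s$ algebra ${\mathbb F}_{\underline r}(\D_m(X))$ is free on the labeled paths which are not $i$-decomposable for any $i\in I$.
\end{theorem}

\begin{proof}
Redefine $\mu(Z)$ as the least $i\in I$ such that $Z$ is $i$-decomposable, with $\mu(Z)=m+1$ for the proposed generators. By Lemma \ref{lem:idec}, every other path can be written in exactly one way as $Z=P\ov{i}Q$ with $i\in I$ and $i<\mu(P)$, and then $i=\mu(Z)$.

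This replaces Lemma \ref{lem:fact}. Let $F$ be the free $\Dy^s$ algebra on the proposed generators, graded by their sizes, and index its operations $\tl{i}$ by $I$. For a generator $Z$, let $M_Z$ be the corresponding generator of $F$. The proof of Theorem \ref{thm:free} now applies word for word.
\end{proof}

\section{The diagonal on $m$-Dyck paths}

Let $\D_m^+:=\K\oplus\D_m$, where $1$ is identified with the empty path. The product $*:=\,\tl{0}$ is associative by \eqref{eq:rule}, and we take $1$ as its unit. Following \cite{LPR}, for $x\in\D_m$ we put $1*_0x=x*_m1=x$, and let the other products $1*_ix$ and $x*_i1$ vanish. For tensors of possibly empty paths, other than $1\ot1$, we put
$$(x_1\ot x_2)*_i(y_1\ot y_2):=\begin{cases}(x_1*_iy_1)\ot1,&\text{if }x_2=y_2=1,\\ (x_1*y_1)\ot(x_2*_iy_2),&\text{otherwise.}\end{cases}$$

\begin{definition}
A {\it cut} of $Z$ is a factor which is a path, and which either begins $Z$ or directly follows an up step. We put
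$$\Delta(Z):=\sum Z^1*\dots*Z^s\ot Y,$$
where the sum is over all families $Z^1,\dots,Z^s$ of disjoint cuts, listed from left to right, and $Y$ is what remains of $Z$ when they are deleted.
\end{definition}

This is the coproduct of \cite{LPR}. The empty family and the family $\{Z\}$ give the terms $1\ot Z$ and $Z\ot1$.

\begin{theorem}
For all paths $P$ and $Q$ and all $0\leq i\leq m$, we have $\Delta(P*_iQ)=\Delta(P)*_i\Delta(Q)$.
\end{theorem}

\begin{proof}
The colors of a cut form an interval, and the up step preceding a cut belongs to no other cut of the family. So a family is determined by the set $J$ of its colors, the cuts being the restrictions to the maximal intervals $J_1<\dots<J_s$ of $J$. We then call $J$ {\it admissible} for $Z$. Let $\Delta_J(Z)$ be the corresponding term, or $0$ if $J$ is not admissible. With $A$ and $B$ as in Lemma \ref{lem:res}, it suffices to prove that
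\begin{equation}\label{eq:J}
\Delta_J(P*_iQ)=\Delta_{J\cap A}(P)*_i\Delta_{J\cap B}(Q)
\end{equation}
for each $J\subseteq A\cup B$. This is clear if the complement $K$ of $J$ is empty, so we assume that it is not.

The paths $Z$ for which $J$ is admissible correspond bijectively to the tuples $(Z^1,\dots,Z^s,Y)$ of arbitrary paths colored by $J_1,\dots,J_s,K$. One recovers $Z$ by inserting each $Z^k$ in $Y$ directly after the up step of color $\min J_k-1$, or at the beginning if $1\in J_k$. This construction commutes with restriction to $A$ and to $B$; note that $Z^k|_B$ begins $Z|_B$ when $\min B\in J_k$.

Hence both sides of \eqref{eq:J} vanish unless $J\cap A$ and $J\cap B$ are admissible for $P$ and $Q$. If they are, then by Lemma \ref{lem:res} the conditions $Z|_A=P$ and $Z|_B=Q$ say that each $Z^k$ is a term of $P|_{J_k\cap A}*Q|_{J_k\cap B}$, and that $Y$ is a term of $P|_{K\cap A}*Q|_{K\cap B}$.

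Let us compute $\tau_Z(A,B)$, putting $t:=\max K$.
\begin{enumerate}
\item If $t\in A$, then $B\subseteq J_s$ and $Z^s$ directly follows the up step of color $t$. So $\tau_Z(A,B)=m$.
\item If $t\in B$, the cuts which meet $A$ precede the up step of color $t$, and only colors larger than $t$ occur between this step and the last up step. So $\tau_Z(A,B)=\tau_Y(K\cap A,K\cap B)$, to be read as $0$ if $K\cap A$ is empty.
\end{enumerate}
In both cases the condition $\tau_Z(A,B)=i$ bears on $Y$ alone, and it selects the terms of $P|_{K\cap A}*_iQ|_{K\cap B}$. Finally, summing $Z^1*\dots*Z^s$ over the $Z^k$ gives the product of the cuts of $P$ followed by the cuts of $Q$, because $A<B$. This proves \eqref{eq:J}.
\end{proof}

\begin{corollary}
The coproduct $\Delta$, with $\Delta(1)=1\ot 1$, is coassociative.
\end{corollary}

\begin{proof}
We argue as in \cite{LPR}. Define $*_i$ on triple tensors by using $*_i$ in the last position where the two factors are not both $1$, and $*$ elsewhere. Then $(\Delta\ot\mathrm{Id})\Delta$ and $(\mathrm{Id}\ot\Delta)\Delta$ preserve each $*_i$. They agree on $\rho$, which generates $\D_m$.
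\end{proof}

\begin{thebibliography}{99}

\bibitem{BerPre} F. Bergeron, L.-F. Pr\'eville-Ratelle, {\it Higher trivariate diagonal harmonics via generalized Tamari posets}, J. Comb. 3 (2012), 317--341.

\bibitem{BouFusPre} M. Bousquet-M\'elou, \'E. Fusy, L.-F. Pr\'eville-Ratelle, {\it The number of intervals in the $m$-Tamari lattices}, Electron. J. Combin. 18 (2011), no. 2, Paper 31.

\bibitem{CebPon} C. Ceballos, V. Pons, {\it The $s$-weak order and $s$-permutahedra I: combinatorics and lattice structure}, SIAM J. Discrete Math. 38 (2024).

\bibitem{Gir} S. Giraudo, {\it Pluriassociative algebras II: the polydendriform operad and related operads}, Adv. in Appl. Math. 77 (2016), arXiv:1603.01394.

\bibitem{Lod} J.-L. Loday, {\it Dialgebras}, in: Dialgebras and related operads, Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem{LodRon} J.-L. Loday, M. Ronco, {\it Hopf algebra of the planar binary trees}, Adv. Math. 139 (1998), 293--309.

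\bibitem{LodRon1} J.-L. Loday, M. Ronco, {\it Order structure on the algebra of permutations and of planar binary trees}, J. Algebraic Combin. 15 (2002), 253--270.

\bibitem{LPR} D. L\'opez N., L.-F. Pr\'eville-Ratelle, M. Ronco, {\it Algebraic structures defined on $m$-Dyck paths}, arXiv:1508.01252.

\bibitem{LPR2} D. L\'opez N., L.-F. Pr\'eville-Ratelle, M. Ronco, {\it A simplicial complex splitting associativity}, J. Pure Appl. Algebra 224 (2020), arXiv:1906.02834.

\bibitem{Nov} J.-C. Novelli, {\it $m$-dendriform algebras}, arXiv:1406.1616.

\bibitem{PilPon} V. Pilaud, V. Pons, {\it The Hopf algebra of integer binary relations}, arXiv:1807.03277.

\end{thebibliography}

\end{document}
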